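# Optimal Shrinkage of Singular Values Without a Low-Rank Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an arbitrary $m$-by-$n$ matrix from one observation in Gaussian white noise. The loss sums a convex function over the singular values of the error; every Schatten-$p$ loss with $1\le p<\infty$ is included. Optimal shrinkers were known for such losses when the rank is fixed, and for squared error when the rank is large. We treat general losses and general signals together. Our benchmark is an oracle that sees the signal and attaches the best possible coefficients to the data singular vectors. We prove that a single univariate nonlinearity performs asymptotically as well as this oracle, and we give a polynomial-time estimator that does so uniformly over *all* signal matrices. The price of learning the nonlinearity depends sharply on the loss. For signals of bounded average energy, the regret is polynomially small for the Frobenius loss. For the nuclear norm the minimax regret is $1/\log m$, up to a factor $\log\log m$. For the operator norm it does not tend to zero. For square matrices we also derive an explicit equation for the optimal shrinker of every even Schatten loss.

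## 1 Introduction

An unknown $m$-by-$n$ matrix $X$, with $m\le n$, is observed as $Y=X+\sigma Z$, where $Z$ has independent standard Gaussian entries. Let $Y=\sum_{i=1}^m y_iv_i\tilde v_i'$ be the singular value decomposition of the data. A scalar function $\eta$, called a *shrinker*, gives the estimate
$$\eta(Y)=\sum_{i=1}^m\eta(y_i)\,v_i\tilde v_i' .$$
We measure an error matrix $E$, with singular values $\sigma_i(E)$, by
$$L(E)=\frac1m\sum_{i=1}^m\ell(\sigma_i(E)), \tag{1}$$
where $\ell$ is convex. The choices $\ell(t)=t^2$, $|t|$ and $|t|^p$ give the Frobenius, nuclear norm and Schatten-$p$ losses.

There are two theories of optimal shrinkage. The first keeps the rank of $X$ fixed as the dimensions grow. Shabalin and Nobel [19] and Nadakuditi [16] treated the Frobenius loss. Gavish and Donoho [9] showed that each of a wide range of losses has one asymptotically best shrinker; see also Leeb [12]. For fixed-rank covariance estimation, optimality among all equivariant procedures is studied in [8].

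The second theory lets the rank be proportional to the dimension. It began with covariance estimation [10], and was developed for additive noise by Bun, Allez, Bouchaud and Potters [5], Troiani et al. [23], and Pourkamali and Macris [18]. It concerns squared error. Ledoit and Wolf [11] added further covariance losses for which the best coefficients can be found one at a time.

Neither method handles a loss such as the nuclear norm at large rank. The first needs the error to split into $2$-by-$2$ blocks. The second needs the best coefficient of $v_i\tilde v_i'$ to be independent of the other coefficients. This leaves a basic question: *when nothing is assumed about the signal, is one nonlinearity still enough, and can it be learned from the data?*

We answer both parts affirmatively. Define the *oracle loss*
$$\mathcal O=\min_{a\in\mathbb R^m}L\Big(X-\sum_{i=1}^m a_iv_i\tilde v_i'\Big). \tag{2}$$
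No bi-orthogonally equivariant estimator has risk below $\mathbb E\,\mathcal O$. Take $\sigma=1/\sqrt n$ and keep $m/n$ bounded below. Our main result is a polynomial-time estimator $\hat X$ with
$$\sup_{X\in\mathbb R^{m\times n}}\Big[\mathbb E\,L(\hat X-X)-\mathbb E\,\mathcal O\Big]\longrightarrow0 .$$
The supremum places no restriction on the rank, size or spectrum of $X$.

### Some rates of adaptation

We call the bracketed difference the *regret*. On signals with $\|X\|_F^2=O(m)$, the three classical losses behave in three different ways.

**Frobenius norm loss.** The regret is $O(m^{-c})$. The same holds for every Schatten-$p$ loss with $p$ even.

**Nuclear norm loss.** The regret is $O(\log\log m/\log m)$, and for square matrices no estimator achieves $o(1/\log m)$.

**Operator norm loss.** For square matrices, the worst-case regret of every estimator stays bounded away from zero.

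### 1.1 Optimal shrinkers vs. the Frobenius formula

For square matrices the optimal Frobenius shrinker is
$$\eta(y)=y-2\,\mathrm{p.v.}\!\int\frac{\rho(t)}{y-t}\,dt, \tag{3}$$
where $\rho$ is the symmetrized limiting density of the data singular values [5, 18, 23]. We show that (3) solves the first equation in a hierarchy, whose $q$-th equation characterizes the optimal Schatten-$2q$ shrinker. The nuclear norm lower bound shows that this loss admits no rule that can be estimated as stably as (3).

A related contrast between even and non-even Schatten norms was found by Thépaut and Verzelen [22], for estimating the number $\|X\|_{S_p}$. We use polynomial approximation and moment matching as they do, following [6, 24]. Their bounds concern a functional of $X$, and do not determine how well $X$ itself can be denoised.

## 2 Preliminaries

A prime denotes transposition, and $\mathrm{diag}(a)$ is $m$-by-$n$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Boldface denotes the symmetric dilation $\mathbf E=\begin{pmatrix}0&E\\E'&0\end{pmatrix}$. If $f(0)=0$ and $f$ is extended to an odd function, the dilation of $f(E)$ is $f(\mathbf E)$. We write $f[s,t]=(f(s)-f(t))/(s-t)$. Shrinkers may take any real value.

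### 2.1 Natural problem scaling

As in [9], we rescale so that $Y=X+N$ with $N=Z/\sqrt n$. We use three standard facts.

**(F1)** We have $\mathbb E\|N\|\le2$ and $\mathbb P(\|N\|>2+t)\le e^{-nt^2/2}$. A function of $N$ that is $K$-Lipschitz in Frobenius norm is sub-Gaussian with variance factor $K^2/n$. Also $\mathrm{Var}\,f(N)\le n^{-1}\mathbb E\|\nabla f\|_F^2$. See [4, 7].

**(F2)** Summing over the eigenpairs $(\lambda_1,w_1)$ of $\mathbf E_1$ and $(\lambda_2,w_2)$ of $\mathbf E_2$,
$$\|f(\mathbf E_1)-f(\mathbf E_2)\|_F^2=\sum f[\lambda_1,\lambda_2]^2\,\big(w_1'(\mathbf E_1-\mathbf E_2)w_2\big)^2 .$$
So if $f$ is $K$-Lipschitz with $f(0)=0$, the map $E\mapsto f(E)$ is $K$-Lipschitz in Frobenius norm.

**(F3)** If $\ell$ is even and convex on $[-b,b]$, then $L$ is convex on $\{\|E\|\le b\}$. If $\ell$ is smooth with derivative $\psi$, then $mL$ is smooth with gradient $\psi(E)$. If $\ell$ is $K$-Lipschitz, then $L$ is $K/\sqrt m$-Lipschitz. See [13].

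### 2.2 Framework and problem statement

We make the following assumptions.

1. *Shape:* $\beta n\le m\le n$ for a fixed $\beta>0$.
2. *Signal:* $X$ is arbitrary. For rates of convergence we use the class $\mathcal X(R)=\{X:\|X\|_F^2\le Rm\}$, with $R\ge 1$.
3. *Loss:* $L$ is regular, in the following sense.

**Definition 1. Regular loss.** The loss (1) is *regular* if $\ell$ is even and convex, $\ell(0)=0$, and for some $A\ge2$ its right derivative $\psi$ satisfies $\psi(2t)\le A\psi(t)$ for all $t\ge A$.

**Definition 2. Regret.** The *regret* of $\hat X$ at $X$ is $\mathrm{Reg}(\hat X,X)=\mathbb E\,L(\hat X-X)-\mathbb E\,\mathcal O$.

Constants $C,c$ depend only on $\beta$, on $A$, on an upper bound for $\psi(A)$, and on $R$ when $\mathcal X(R)$ is involved. Put $B=16A^2$ and $\mathcal G=\{\|N\|\le3\}$. A regular $\ell$ grows polynomially. Hence $\mathcal G^c$ contributes $O(e^{-cn})$ to the expected loss of any error of norm at most $C(1+\|N\|)$. We drop such terms without comment.

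Let $\Gamma_K$ be the set of $K$-Lipschitz functions $\gamma:[0,\infty)\to[-B,B]$ with $\gamma(0)=0$. The shrinker $\eta(y)=y-\gamma(y)$ has error $X-\eta(Y)=\gamma(Y)-N$. Let $\bar L\le L$ be the loss obtained by continuing $\ell$ linearly beyond $B+3$, and set
$$f_\gamma=\bar L(\gamma(Y)-N).$$
On $\mathcal G$ this is the loss of the shrinker. For $K\ge1$ it is a $CK/\sqrt m$-Lipschitz function of $N$.

### 2.3 Our contribution

1. For every signal and every regular loss, some Lipschitz shrinker matches the oracle (Theorem 1).
2. For square matrices, we compute the asymptotic loss of every continuous shrinker and characterize the optimal one for even Schatten losses (Theorem 2).
3. One polynomial-time estimator matches the oracle uniformly over all signals (Theorem 3).
4. Its rate is optimal for the nuclear norm up to $\log\log m$, and the operator norm admits no such estimator (Theorem 4).

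## 3 The Conditional Picture

The laws of the oracle loss and of the loss of a shrinker depend on $X$ only through its singular values. In this section and the next we therefore let $X$ be uniformly distributed on its orbit under left and right orthogonal transformations.

Write $Y=V\,\mathrm{diag}(y)\tilde V'$ with $V,\tilde V$ orthogonal, and let $S=V'X\tilde V$ be the signal in the data basis. Given $Y$, the density of $S$ with respect to the uniform measure on the orbit is proportional to
$$\exp\Big(n\sum_k y_kS_{kk}\Big). \tag{4}$$

**Lemma 1. The oracle is a lower bound.** *Any estimator, even one that knows the singular values of $X$, has average risk over the orbit at least $\mathbb E\,\mathcal O$. In particular, this bound holds at every $X$ for every equivariant estimator.*

*Proof.* The law (4) is invariant under $S\mapsto DS\tilde D$, where $D$ and $\tilde D$ are diagonal sign matrices whose first $m$ signs agree. Averaging $V'\hat X\tilde V$ over these maps leaves only its diagonal. By convexity this does not increase the conditional expected loss, and the result is a competitor in (2). ∎

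Fix $i<j\le m$. Let $\Omega=e_ie_j'-e_je_i'$, understood as $m$-by-$m$ on the left and $n$-by-$n$ on the right. Let $\mathcal D$ denote differentiation at $\theta=0$ along $e^{\theta\Omega}Se^{-\theta\Omega}$. Write $M_{(ij)}=M_{ij}+M_{ji}$ and $d_i=\mathbb E[S_{ii}\mid Y]$.

**Lemma 2. Rotating two singular pairs.** *For smooth $\Psi(S)$,*
$$\mathbb E[\mathcal D\Psi\mid Y]=-n(y_i-y_j)\,\mathbb E[\Psi\,S_{(ij)}\mid Y]. \tag{5}$$
*Moreover,*
$$n(y_i-y_j)\,\mathbb E[S_{(ij)}^2\mid Y]=2(d_i-d_j). \tag{6}$$
*Thus the $d_i$ are ordered like the $y_i$. They also satisfy $|d_i-y_i|\le\mathbb E[\|N\|\mid Y]$.*

*Proof.* Direct calculation gives $\mathcal DS_{ii}=-\mathcal DS_{jj}=S_{(ij)}$ and $\mathcal DS_{(ij)}=-2(S_{ii}-S_{jj})$. The rotation preserves the uniform measure, so integration by parts against (4) gives (5). Taking $\Psi=S_{(ij)}$ gives (6). The last bound follows from $S_{ii}=y_i-v_i'N\tilde v_i$. ∎

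## 4 One Nonlinearity Matches the Oracle

**Theorem 1. Sufficiency of univariate shrinkage.** *Let $L$ be regular.*

*(a) For $X\in\mathcal X(R)$ and $m^{-1/14}\le\delta\le1/2$, there is a nonrandom $\gamma\in\Gamma_K$, with $K=C\delta^{-7}$, such that $\mathrm{Reg}(Y-\gamma(Y),X)\le C\delta$.*

*(b) For every $\delta>0$ there are $K$ and $m_0$ such that, for all $m\ge m_0$ and all $X$, some nonrandom $\gamma\in\Gamma_K$ has $\mathrm{Reg}(Y-\gamma(Y),X)\le\delta$.*

We prove (a) here and (b) in Section 8.1. The function $\gamma$ depends on the singular values of $X$; Section 6 removes that dependence.

### 4.1 Discussion

The proof rests on three observations.

- The oracle moves each singular value by a bounded amount.
- If the oracle gives different coefficients to $y_i$ and $y_j$, its loss is strongly convex along the rotation of Lemma 2, up to an error term. That rotation traces a closed curve, along which the law (4) is nearly uniform when $y_i\approx y_j$. A periodic function cannot be strongly convex on average, so nearby singular values must receive nearly equal coefficients.
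- The class of Lipschitz shrinkers is small enough for their losses to concentrate uniformly.

### 4.2 A smoothed oracle

Let $\phi_\delta$ be a smooth even probability density on $[-\delta,\delta]$. Put $\ell_\delta(t)=(\ell*\phi_\delta)(t)+\delta t^2\ge\ell(t)$, with derivative $\psi_\delta$. The function $\Lambda(E)=\sum_i\ell_\delta(\sigma_i(E))$ is smooth, and its Hessian is at least $2\delta$. Define
$$\Phi(S)=\min_{a\in\mathbb R^m}\Lambda(S-\mathrm{diag}\,a).$$
The minimizer $a=a(S)$ is unique, and it is smooth in $S$ by the implicit function theorem. Set
$$g=y-a,\qquad M=\psi_\delta(S-\mathrm{diag}\,a).$$
Optimality of $a$ says that $M$ has zero diagonal.

**Lemma 3. The oracle shrinks by a bounded amount.** *We have $\|g\|_\infty\le4A^2(1+\|N\|)$ and $\mathbb E\,\Phi/m\le\mathbb E\,\mathcal O+C\delta$.*

*Proof.* For $t\ge A^2$ we have $\psi(2t+1)\le A^2\psi(t-1)$, and hence $\psi_\delta(2t)\le A^2\psi_\delta(t)$.

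Suppose that $r=\|g\|_\infty>4A^2(1+\|N\|)$. After changing the sign of a row if necessary, $g_i=r$ for some $i$. Consider $E=S-\mathrm{diag}\,a=\mathrm{diag}\,g-V'N\tilde V$ and $w=(e_i,e_i)/\sqrt2$. Then $\|\mathbf E\|\le2r$ and $\|(\mathbf E-r)w\|\le\|N\|$. By Chebyshev's inequality, the spectral measure of $\mathbf E$ at $w$ gives mass $q\le1/(4A^4)$ to $(-\infty,r/2)$. Therefore
$$M_{ii}=w'\psi_\delta(\mathbf E)w\ge(1-q)\psi_\delta(r/2)-q\psi_\delta(2r)\ge(1-q-qA^4)\,\psi_\delta(r/2)>0,$$
a contradiction.

Letting $\delta\to0$ shows that some minimizer in (2) obeys the same bound. Evaluate $\Lambda$ at that minimizer and use $\ell_\delta(t)-\ell(t)\le\delta(\psi(|t|+1)+t^2)$. This gives the second claim. ∎

**Lemma 4. Curvature of the oracle loss.** *We have*
$$\mathcal D\Phi=-(a_i-a_j)M_{(ij)},\qquad \mathcal D^2\Phi\ge4\delta(a_i-a_j)^2-M_{(ij)}^2/\delta .$$

*Proof.* By invariance of $\Lambda$, along the rotation $\Phi=\Lambda(S-H(\theta))$, where $H(\theta)=e^{-\theta\Omega}\,\mathrm{diag}(a(\theta))\,e^{\theta\Omega}$. Put $\Sigma=e_ie_j'+e_je_i'$. At $\theta=0$,
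$$\dot H=\mathrm{diag}\,\dot a+(a_i-a_j)\Sigma,\qquad \ddot H=2(\dot a_i-\dot a_j)\Sigma+\text{a diagonal matrix}.$$
Since $M$ has zero diagonal, $\mathcal D\Phi=-\langle M,\dot H\rangle$ is as stated. Further,
$$\mathcal D^2\Phi\ge2\delta\|\dot H\|_F^2-\langle M,\ddot H\rangle\ge4\delta(a_i-a_j)^2+\delta(\dot a_i-\dot a_j)^2-2(\dot a_i-\dot a_j)M_{(ij)} .$$
Complete the square in $\dot a_i-\dot a_j$. ∎

### 4.3 From the oracle to a nonlinearity

Let $\mathcal H\subset[0,\infty)$ be a nonrandom union of $h\ge 1$ unit intervals. Put $\tau=\delta^6/h$ and $K=4B/\tau$. Let $\Gamma(\mathcal H)$ consist of the $\gamma\in\Gamma_K$ that vanish at distance at least $1$ from $\mathcal H$.

**Lemma 5. The oracle is nearly Lipschitz.** *Let $X$ be arbitrary, $\delta\le1/2$ and $m\ge h^2\delta^{-10}$. There is a random $\gamma\in\Gamma(\mathcal H)$ with*
$$\mathbb E\Big[1_{\mathcal G}\sum_{i:\,y_i\in\mathcal H}(g_i-\gamma(y_i))^2\Big]\le C\delta^2m .$$

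*Proof.* For $u\in[0,\tau)$, cut the line into cells $[u+k\tau,u+(k+1)\tau)$. Keep the cells that meet $\mathcal H$; there are at most $3h/\tau$. Let $n_I$ be the number of $y_i$ in the cell $I$. Let $\sum^*$ run over kept cells $I$ and pairs $i<j$ with $y_i,y_j\in I$. The within-cell sum of squares of the $a_i$ is
$$Q_u=\sum\nolimits^*(a_i-a_j)^2/n_I .$$

Apply (5) to $\Psi=\mathcal D\Phi$ and insert Lemma 4. Divide by $n_I$, which is a function of $Y$, then sum and use the Cauchy–Schwarz inequality:
$$4\delta\,\mathbb EQ_u\le\frac1\delta\,\mathbb E\sum\nolimits^*\frac{M_{(ij)}^2}{n_I}+\Big(\mathbb E\sum\nolimits^*(a_i-a_j)^2M_{(ij)}^2\Big)^{1/2}\Big(\mathbb E\sum\nolimits^*\frac{n^2(y_i-y_j)^2S_{(ij)}^2}{n_I^2}\Big)^{1/2}.$$

By Lemma 3, $\|M\|$ and the within-cell differences $|a_i-a_j|$ are at most $C(1+\|N\|)^C$. In one cell, $\sum M_{(ij)}^2\le2n_I\|M\|^2$. So the first expectation is at most $Ch/\tau$, and the second is at most $Cm$.

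By (6), the third is at most $n\tau\,\mathbb E\sum_I\mathrm{osc}_I(d)$, where $\mathrm{osc}_I(d)$ is the range of the $d_i$ in cell $I$. The $d_i$ are ordered like the $y_i$. Hence the cells meeting one unit interval contribute at most $3+2\,\mathbb E[\|N\|\mid Y]$ to this sum, and the third expectation is at most $Cn\tau h$. Altogether,
$$\mathbb EQ_u\le C\Big(\frac h{\tau\delta^2}+\frac{m\sqrt{\tau h}}\delta\Big)\le C\delta^2m .$$
The same bound holds for the within-cell sum of squares of the $g_i$, because the $y_i$ in a cell differ by at most $\tau$.

Let $\bar g(s)$ be the mean of the $g_i$ with $y_i\in[s,s+\tau)$, or zero if there are none. Put $\gamma_0(y)=\tau^{-1}\int_{y-\tau}^y\bar g(s)\,ds$. Averaging over $u$ and using Jensen's inequality gives the required bound for $\gamma_0$. On $\mathcal G$ this function is bounded by $B$ and is $2B/\tau$-Lipschitz. Set
$$\gamma(y)=\gamma_0(y)\,\min(y/\tau,1)\,\big(1-\mathrm{dist}(y,\mathcal H)\big)_+$$
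on $\mathcal G$, and $\gamma=0$ otherwise. Then $\gamma\in\Gamma(\mathcal H)$, and $\gamma=\gamma_0$ on $\mathcal H\cap[\tau,\infty)$ when $\mathcal G$ holds.

It remains to count the $y_i$ below $\tau$. Condition on $X$ and let $k=\lceil\tau n\rceil+2$. If $k\ge m$, the count is at most $k$. Otherwise delete $k$ rows of $Y$, obtaining $Y^-$. The sum $\sum_i\sigma_i(Y^-)^{-2}$ equals the sum of the inverse squared distances from each row to the span of the others [21]. Each squared distance, multiplied by $n$, is conditionally a noncentral $\chi^2$ variable with at least $k+1$ degrees of freedom. So the sum has mean at most $mn/(k-1)$. By interlacing,
$$\mathbb E\,\#\{i:y_i<\tau\}\le k+\tau^2mn/(k-1)\le C\delta^2m. \qquad ∎$$

The class $\Gamma(\mathcal H)$ contains a $\delta$-net $\Gamma_0$ in the supremum norm with $\log|\Gamma_0|\le CKh/\delta$. Lemma 5 remains true with $\gamma\in\Gamma_0$. For fixed $X$, (F1) and the sub-Gaussian maximal inequality give
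$$\min_{\gamma\in\Gamma_0}\mathbb Ef_\gamma\le\mathbb E\min_{\gamma\in\Gamma_0}f_\gamma+\frac{CK\sqrt{\log|\Gamma_0|}}m . \tag{7}$$

**Proof of Theorem 1(a).** Take $\mathcal H=[0,h]$ with $h=\lceil1/\delta\rceil$. The expected number of $y_i$ above $h$ is at most $\mathbb E\|Y\|_F^2/h^2\le(R+1)\delta^2m$. So Lemma 5 holds with the sum extended to all $i$. By (F3) and Lemma 3,
$$\mathbb E\min_{\Gamma_0}f_\gamma\le\mathbb E\,\Phi/m+C\delta\le\mathbb E\,\mathcal O+C\delta .$$
Here $K\le C\delta^{-7}$ and $\log|\Gamma_0|\le C\delta^{-9}$. The last term of (7) is therefore at most $C\delta$. ∎

## 5 Finding Optimal Shrinkers Analytically: Even Schatten Losses

In this section $m=n\to\infty$. We assume that $\|X_n\|$ is bounded and that the empirical law of the singular values of $X_n$ converges. The symmetrized singular value law of $Y_n$ then converges to the free convolution of the symmetrized signal law with the semicircle law [1]. This limit has a bounded, compactly supported density $\rho$ [3]. Write
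$$H[f](y)=\mathrm{p.v.}\!\int\frac{f(t)\rho(t)}{y-t}\,dt .$$
For an odd function $\eta$, bounded on the support of $\rho$, define $b_0=1$ and
$$b_{k+1}=\big(y-\eta-H[1]\big)b_k-H[b_k]+\sum_{i+j=k-1}b_i\big(\eta H[b_j]-H[\eta b_j]\big). \tag{8}$$
This recursion involves only $\eta$ and the observable density $\rho$. It takes the place of the $2$-by-$2$ calculation in [9].

**Theorem 2. Asymptotic loss and optimal shrinker.** *Let $\ell(t)=t^{2q}$ with $q$ a positive integer, and put $L_\infty(\eta)=\int b_{2q}\,\rho$.*

*(a) For every continuous odd $\eta$, $L(X_n-\eta(Y_n))\to L_\infty(\eta)$ in probability.*

*(b) We have $\mathbb E\,\mathcal O\to\min_\eta L_\infty(\eta)$, the minimum being over bounded odd functions. The minimizer is unique up to $\rho$-null sets, and it is the only bounded odd solution of $b_{2q-1}=0$.*

The moments in (a) determine the limiting singular value law of the error, and hence the asymptotic loss for every $\ell$. Since $b_1=y-\eta-2H[1]$, the case $q=1$ of (b) recovers (3).

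*Proof.* Take $X_n$ diagonal and write $\mathrm{Tr}=(2n)^{-1}\mathrm{tr}$. By (F1), the normalized trace of a word in $\mathbf X,\mathbf N$ has variance $O(n^{-2})$. Let $W$ be such a word, and write its derivative in $\mathbf N$ as $\Delta\mapsto\sum P\Delta Q$. With $D=I\oplus(-I)$, Gaussian integration by parts gives
$$\mathbb E\,\mathrm{Tr}(\mathbf NW)=\sum\mathbb E\big[\mathrm{Tr}P\,\mathrm{Tr}Q-\mathrm{Tr}(DP)\,\mathrm{Tr}(DQ)\big]+O(1/n). \tag{9}$$
Transposing $N$ shows that $\mathbb E\,\mathrm{Tr}(DP)=0$, so the terms containing $D$ vanish in the limit. By induction on the number of factors $\mathbf N$, every word has a limiting trace.

Let $\eta$ be an odd polynomial and $\mathbf E=\mathbf X-\eta(\mathbf Y)$. For polynomials $\varphi$, the limit of $\mathrm{Tr}(\varphi(\mathbf Y)\mathbf E^k)$ is bounded by $C_{k,\eta}\int|\varphi|\rho$. It therefore equals $\int\varphi\,\hat b_k\,\rho$ for a bounded function $\hat b_k$. Apply (9) to $W=\varphi(\mathbf Y)\mathbf E^k$, and use $\mathbf N=\mathbf Y-\eta(\mathbf Y)-\mathbf E$ on the left:
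$$\int\varphi\,\big((y-\eta)\hat b_k-\hat b_{k+1}\big)\rho=\iint\Big(\varphi[y,t]\,\hat b_k(t)-\varphi(y)\,\eta[y,t]\sum_{i+j=k-1}\hat b_i(y)\hat b_j(t)\Big)\rho(y)\rho(t)\,dy\,dt .$$
The first term on the right is $\int\varphi\,(H[\hat b_k]+\hat b_kH[1])\,\rho$. Also $\int\eta[y,t]\hat b_j(t)\rho(t)\,dt=\eta H[\hat b_j]-H[\eta\hat b_j]$. Thus the $\hat b_k$ satisfy (8), and $\hat b_k=b_k$.

Since $\rho$ is bounded, $H$ is bounded on $L^r(\rho)$ for $1<r<\infty$, by the theorem of M. Riesz. By Hölder's inequality, $b_k$ is then continuous in each $L^r(\rho)$ under bounded a.e. convergence of $\eta$. Uniform approximation by odd polynomials proves (a).

For polynomial shrinkers, pass to the limit in the derivative of the loss and in the Clarkson–McCarthy inequality [14] for the Schatten-$2q$ norm. This gives
$$\frac d{ds}L_\infty(\eta+s\varphi)\Big|_{s=0}=-2q\int\varphi\,b_{2q-1}\,\rho,$$
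$$L_\infty\Big(\frac{\eta_1+\eta_2}2\Big)+\int\Big(\frac{\eta_1-\eta_2}2\Big)^{2q}\rho\le\frac{L_\infty(\eta_1)+L_\infty(\eta_2)}2 . \tag{10}$$
Both extend by continuity to bounded odd functions, the first in integrated form.

Every polynomial shrinker competes in (2), so $\limsup\mathbb E\,\mathcal O\le\inf L_\infty$. Conversely, Theorem 1(a) and the Arzelà–Ascoli theorem give, for each $\delta$, a continuous odd $\eta_\delta$ with
$$|\eta_\delta(y)-y|\le B,\qquad L_\infty(\eta_\delta)\le\liminf\mathbb E\,\mathcal O+C\delta .$$
Hence $\mathbb E\,\mathcal O\to\inf L_\infty$. By (10), the $\eta_\delta$ converge in $L^{2q}(\rho)$ to a bounded minimizer, which is unique. Finally, $b_{2q-1}$ is odd by (8), and $L_\infty$ is convex. So $\eta$ is a minimizer exactly when $b_{2q-1}=0$. ∎

## 6 Finding Optimal Shrinkers From the Data

**Theorem 3. Adaptation to every signal.** *For every regular loss there is a randomized estimator $\hat X$, computed with one singular value decomposition and $O(\log^3m)$ matrix products, such that*
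$$\sup_X\mathrm{Reg}(\hat X,X)\to0,\qquad\sup_{X\in\mathcal X(R)}\mathrm{Reg}(\hat X,X)\le C\,\frac{\log\log m}{\log m}.$$
*For $\ell(t)=|t|^p$ with $p$ even, another polynomial-time tuning has regret at most $Cm^{-1/(100p)}$ on $\mathcal X(R)$.*

The estimator does not use $R$. Averaging it over its auxiliary randomness gives a nonrandomized equivariant estimator with no larger risk.

We run stochastic gradient descent on the unobserved loss, using two known devices. Adding and subtracting noise splits $Y$ into independent observations [17]. Adding imaginary noise makes polynomials of the data unbiased [20]. We may assume throughout that $m$ is large.

### 6.1 A polynomial surrogate

Put $b=B+3$.

**Lemma 6.** *For odd $k$ there is an even polynomial $P$ of degree at most $4k$ that is convex and $C$-Lipschitz on $[-b,b]$, with $|P-\ell|\le C/k$ there. The absolute values of its coefficients sum to at most $C^k$.*

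*Proof.* Continue $\ell$ linearly outside $[-b,b]$. Convolve it with the probability density on $[-2b,2b]$ proportional to $(T_k(t/2b)/t)^4$, where $T_k$ is the Chebyshev polynomial. This Jackson kernel has first absolute moment $O(1/k)$, because $|T_k(s)|=|\sin(k\arcsin s)|$. The second derivative of the continued $\ell$ is a measure on $[-b,b]$. So the convolution agrees on that interval with a polynomial of degree at most $4k$. The coefficient bound holds for any polynomial of this degree bounded by $C$ on $[-1,1]$. ∎

Write the derivative of $P$ as $Q(t)=\sum_jc_jt^{2j+1}$. For a complex matrix $H$, define $Q(H)=\sum_jc_j(HH')^jH$, with no complex conjugation.

### 6.2 The estimator

Given $\delta$, set $\varepsilon=\delta^8$, $J=\lceil\delta^{-2}\rceil$ and $s^2=J(1+\varepsilon^{-2})$. Draw independent copies $W_0,\dots,W_J,\tilde W_1,\dots,\tilde W_J$ of $N$. Let $\bar W$ be the mean of $W_1,\dots,W_J$.

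1. Form $Y^+=Y+\varepsilon W_0=\sum_iy_i^+v_i^+\tilde v_i^{+\prime}$. For $g\in[-B,B]^m$, let $\hat X_g=\sum_i(y_i^+-g_i)v_i^+\tilde v_i^{+\prime}$.
2. For $t=1,\dots,J$, form $Y_t=Y-W_0/\varepsilon+s(W_t-\bar W)+\mathrm i\,s\tilde W_t$.
3. Start from $g^1=0$. Let $g^{t+1}$ be the projection of $g^t-\delta\hat G^t$ onto $[-B,B]^m$, where $\hat G_i^t=\mathrm{Re}\;v_i^{+\prime}Q(Y_t-\hat X_{g^t})\tilde v_i^+$.
4. Return $\hat X=\hat X_{\bar g}$, where $\bar g$ is the mean of $g^1,\dots,g^J$.

In general, take $\delta=1/\log m$, and let $k$ be the largest odd integer below $\log m/(100\log\log m)$. For even $p$, take $P=\ell$, $k=p$ and $\delta=m^{-1/(100p)}$.

**Lemma 7. Comparison with any Lipschitz shrinker.** *Let $\kappa=\sup_{[-b,b]}|P-\ell|$. For every $X$, every $K\ge1$ and every $\gamma\in\Gamma_K$,*
$$\mathbb E\,L(\hat X-X)\le\mathbb Ef_\gamma+C(\delta+\kappa+K\varepsilon).$$

*Proof.* Let $N^+=Y^+-X$ and $\Xi_t=Y_t-X$. A covariance calculation shows that $N^+,\Xi_1,\dots,\Xi_J$ are independent. It also shows that the real and imaginary parts of $\Xi_t$ are independent copies of $sN$.

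Condition on $Y^+$. We may assume $\|N^+\|\le3$, since the complement is negligible as before. The error $E_g=X-\hat X_g$ then has norm at most $b$ throughout the cube. By (F3), the function $F(g)=m^{-1}\sum_iP(\sigma_i(E_g))$ is convex there, and
$$G_i(g):=m\,\partial_iF(g)=v_i^{+\prime}Q(E_g)\tilde v_i^+,\qquad|G_i|\le C .$$

We have $Y_t-\hat X_g=E_g+\Xi_t$. The map $Q$ is holomorphic in the matrix entries, and $e^{\mathrm i\theta}\Xi_t$ has the same law as $\Xi_t$. Hence $\mathbb E\,Q(E_g+\Xi_t)=Q(E_g)$, so $\hat G^t$ is conditionally unbiased for $G(g^t)$.

The gradient of $v_i^{+\prime}Q(H)\tilde v_i^+$ in $H$ has Frobenius norm at most $\sum_j(2j+1)|c_j|\,\|H\|^{2j}$. Since $s\le C\delta^{-9}$, (F1) bounds the conditional variance of $\hat G_i^t$ by
$$(Cs)^{8k}/n\le(C/\delta)^{72k}/n\le m^{-1/4} \tag{11}$$
for either tuning. Thus $\mathbb E\|\hat G^t\|_2^2\le Cm$.

Let $g_i^*=\gamma(y_i^+)$. Projection onto the cube is a contraction, so
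$$\|g^{t+1}-g^*\|_2^2\le\|g^t-g^*\|_2^2-2\delta\langle\hat G^t,g^t-g^*\rangle+\delta^2\|\hat G^t\|_2^2 .$$
Take expectations, sum over $t$, and use convexity:
$$\mathbb EF(\bar g)-F(g^*)\le\frac{B^2}{2\delta J}+C\delta\le C\delta .$$
Replacing $P$ by $\ell$ at $\bar g$ and at $g^*$ costs $2\kappa$. Finally, $E_{g^*}=\gamma(Y^+)-N^+$. By (F2), this is within $(K+1)\varepsilon\|W_0\|_F$ of $\gamma(Y)-N$ in Frobenius norm. Now apply (F3) to $\bar L$. ∎

**Proof of Theorem 3.** On $\mathcal X(R)$, use the function $\gamma$ of Theorem 1(a). Then $K\varepsilon\le C\delta$, and Lemma 7 gives regret $C(\delta+\kappa)$. Here $\kappa\le C/k$ in general, and $\kappa=0$ for even $p$.

For unrestricted $X$, fix $\delta_0>0$ and use Theorem 1(b) with accuracy $\delta_0$. Its constant $K$ is independent of $m$ and $X$, so the supremum of the regret is at most $\delta_0+o(1)$. Let $\delta_0\to0$. ∎

## 7 The Price of Adaptation: Nuclear and Operator Losses

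The lower bounds hold even when the oracle is replaced by the best multiple of $Y$, which is a weaker competitor.

**Theorem 4. Limits of adaptation.** *Let $m=n$. There is an absolute $c>0$ such that, for large $n$, every estimator satisfies*
$$\sup_{\|X\|\le1}\Big[\mathbb E\|\hat X-X\|_*-\min_{0\le t\le1}\mathbb E\|tY-X\|_*\Big]\ge\frac{cn}{\log n}, \tag{12}$$
$$\sup_{\|X\|\le1}\Big[\mathbb E\|\hat X-X\|-\min_{0\le t\le1}\mathbb E\|tY-X\|\Big]\ge c . \tag{13}$$

For (12) we construct two priors that the data cannot distinguish. Under the first, any nonzero estimate is penalized in proportion to its size. Under the second, a small multiple of $Y$ improves on zero.

### 7.1 Two indistinguishable priors

We begin with a second moment calculation of the kind used in [15]. Consider a $d$-by-$d$ matrix $xu\tilde u'$ in noise of variance $1/n$ per entry, where $u,\tilde u$ are independent uniform unit vectors. For two bounded laws of $x$, let $\mathcal L_0,\mathcal L_1$ be the likelihood ratios with respect to pure noise. Let $\Delta_j$ be the difference of their $2j$-th moments. Then, under pure noise,
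$$\mathbb E(\mathcal L_0-\mathcal L_1)^2=\sum_{j\ge1}\frac{n^{2j}\Delta_j^2}{(2j)!}\big(\mathbb Eu_1^{2j}\big)^2\le\sum_{j\ge1}(n/d)^{2j}\Delta_j^2 . \tag{14}$$
To see this, note that the likelihood ratios of two fixed signals $X_1,X_2$ have inner product $\exp(n\langle X_1,X_2\rangle)$. Expand the exponential, and use $\mathbb Eu_1^{2j}\le(2j-1)!!/d^j$ and $((2j-1)!!)^2\le(2j)!$.

Let $\alpha=1/400$ and $k=\lceil2\log_2n\rceil$.

**Lemma 8. Matching moments.** *For an absolute $\theta>0$, there are probability laws $\nu_0,\nu_1$ on $[0,1]$ with the same first $k$ moments, such that $\nu_0(\{0\})\ge1-\alpha$ and $\nu_1$ is supported on $[\theta^2/k^2,1]$.*

*Proof.* Put $\zeta=\theta^2/k^2$, with $\theta\le1/2$. Let $\xi_0,\dots,\xi_k$ be the extremal points of $T_k$ transplanted to $[\zeta,1]$. Lagrange interpolation gives $P(0)=\sum_jw_jP(\xi_j)$ for all polynomials of degree at most $k$. The weights alternate in sign and sum to $1$. Inserting the transplanted $T_k$ gives
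$$\sum_j|w_j|=T_k\Big(\frac{1+\zeta}{1-\zeta}\Big)\le\cosh4\theta .$$
Let $\nu_1$ and $\nu_0$ be the normalizations of $\sum w_j^+\delta_{\xi_j}$ and $\delta_0+\sum w_j^-\delta_{\xi_j}$, which have equal mass. Then $\nu_0(\{0\})\ge2/(1+\cosh4\theta)$. Take $\theta$ small. ∎

Choose $c_0>0$ with the following property for large $n$. A uniform unit vector in $\mathbb R^n$ puts more than $1/10$ of its squared length on a given set of at most $n/100$ coordinates with probability at most $e^{-c_0n}$. Set
$$\lambda=\min(1/2,c_0/12),\qquad\kappa=\alpha\lambda/20,\qquad\omega=\min(\lambda,\sqrt{\kappa/2}).$$
Under prior $j\in\{0,1\}$, let $X=U\,\mathrm{diag}(x)\tilde U'$ with $U,\tilde U$ independent Haar matrices. The vector $x$ has $\lceil\alpha n\rceil$ entries equal to $\lambda$ and $n_0=\lceil\kappa n\rceil$ entries fixed at zero. Its other entries are independent copies of $\omega\sqrt\xi$, with $\xi\sim\nu_j$.

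**Lemma 9.** *The two laws of $Y$ are within $1/n$ in total variation.*

*Proof.* Change the laws of the random entries one at a time. At each step reveal all other entries of $x$, together with their singular vectors except those of the $n_0$ fixed zeros. What remains is the model of (14), with $d=n_0+1\ge\kappa n$. We have $\Delta_j=0$ for $j\le k$, and $|\Delta_j|\le(\kappa/2)^j$ always. So (14) is at most $4^{-k}$, and each of the at most $n$ steps costs at most $2^{-k}\le n^{-2}$. ∎

### 7.2 Nuclear norm loss

For an estimator $\hat X$, put
$$\Delta=\big(\|\hat X-X\|_*-\|X\|_*\big)/n,\qquad h=\min(1,\|\hat X\|_*/n).$$
Always $\Delta\ge-h$. We write $\mathbb E_j$ for expectation under prior $j$.

**Lemma 10. Under the first prior, zero is a sharp optimum.** *We have $\mathbb E_0\Delta\ge\frac12\mathbb E_0h-Ce^{-cn}$.*

*Proof.* Outside an event of probability $Ce^{-cn}$, we have $\mathrm{rank}(X)\le n/100$ and $\|Y\|\le3$. Condition on such $(x,Y)$ and on any randomization in $\hat X$. Let $\Pi,\tilde\Pi$ project onto the column and row spaces of $X$.

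Given $\tilde U$ as well, $U$ has density proportional to $\exp(n\langle F,U\rangle)$, where $F=Y\tilde U\,\mathrm{diag}(x)$ has norm at most $3\lambda$. Fix a unit vector $p$. Any two values of $U'p$ are exchanged by multiplying $U$ on the right by a reflection, which changes the exponent by at most $6\lambda n$. So $U'p$ has density at most $e^{6\lambda n}$ relative to the uniform law. Consequently the conditional mean of $\|\Pi p\|_2^2$ is at most $1/10+e^{-c_0n/2}\le1/8$. The same holds for $\tilde\Pi$.

Let $\hat X=\sum_it_ip_iq_i'$ be a full singular value decomposition, and put $O=\sum_ip_iq_i'$. Let $\mathrm{sgn}X$ be $X$ with its nonzero singular values replaced by $1$. The matrix $-\mathrm{sgn}X+(I-\Pi)O(I-\tilde\Pi)$ has norm at most $1$. Pairing it with $\hat X-X$ gives
$$n\Delta\ge\sum_it_i\Big(1-\|\Pi p_i\|_2^2-\|\tilde\Pi q_i\|_2^2-2\|\Pi p_i\|_2\|\tilde\Pi q_i\|_2\Big)\ge\sum_it_i\Big(1-2\|\Pi p_i\|_2^2-2\|\tilde\Pi q_i\|_2^2\Big).$$
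The right side has conditional mean at least $\|\hat X\|_*/2$. On the excluded event, use $\Delta\ge-1$. ∎

**Lemma 11. Under the second prior, zero can be improved.** *There is $t\in(0,1/2]$ such that $\mathbb E\|tY-X\|_*\le\|X\|_*-cn/\log n$ for every $X$ in the support of prior 1.*

*Proof.* Exactly $n_0$ singular values of $X$ vanish, and the rest are at least $x_*=\omega\theta/k$. Work in the singular basis of $X$. Removing from $N$ the $n_0$ rows and columns in the kernel changes the expected nuclear norm of $X-tY=(1-t)X-tN$ by at most $4tn_0$.

For positive definite $D$, the inequality $\|D+H\|_*\le\|D^{1/2}\|_F\|D^{-1/2}(D+H)\|_F$ gives
$$\|D+H\|_*\le\mathrm{tr}D+\mathrm{tr}H+\tfrac12\mathrm{tr}(H'D^{-1}H).$$
Apply this to the remaining block, where $D\succeq(x_*/2)I$ and $H$ is a block of $-tN$:
$$\mathbb E\|tY-X\|_*\le\|X\|_*-t\big(\|X\|_*-4n_0-tn/x_*\big).$$
Here $\|X\|_*\ge\alpha\lambda n$ and $4n_0\le\alpha\lambda n/4$. With $t=\alpha\lambda x_*/4$, the gain is at least $t\alpha\lambda n/2\ge cn/\log n$. ∎

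**Proof of (12).** Let $nr$ be the supremum in (12). Comparing with $t=0$ under prior 0, Lemma 10 gives $2r\ge\mathbb E_0h-Ce^{-cn}$. Lemma 11 gives
$$r\ge\mathbb E_1\Delta+c/\log n\ge c/\log n-\mathbb E_1h .$$
Add the two inequalities and use $|\mathbb E_0h-\mathbb E_1h|\le1/n$, from Lemma 9. ∎

### 7.3 Operator norm loss

**Proof of (13).** Let $r$ be the supremum, and put $h=\min(1/2,\|\hat X\|)$. Let $\mathbb E_0$ refer to $X=0$, and $\mathbb E_1$ to $X=u\tilde u'/2$ with uniform unit vectors. Then $r\ge\mathbb E_0h$. By (14), the likelihood ratio has second moment at most $16/15$, so $\mathbb E_1h\le\sqrt r$. Hence $\mathbb E_1\|\hat X-X\|\ge1/2-\sqrt r$.

On the other hand, $Y/9-X=(N-4u\tilde u')/9$. For $x>1$, the norm of $N-xu\tilde u'$ tends to $x+1/x$ [2], and also in mean by (F1). So $\mathbb E\|Y/9-X\|\to17/36$. Therefore $r+\sqrt r\ge1/36-o(1)$. ∎

## 8 Extensions

### 8.1 Signals of unlimited size

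When the spectrum of $X$ is spread over a very long range, Lemma 5 covers only its crowded parts. We show that the oracle gains almost nothing by shrinking the rest.

**Proof of Theorem 1(b).** Fix $\delta\le1/2$; it suffices to obtain regret $C\delta$. Take $X=\mathrm{diag}(x)$ with $x_1\ge\dots\ge x_m\ge0$.

*Step 1: crowded and isolated singular values.* Call $i$ *$T$-crowded* if $x_i\le T$, or if at least $m/T$ of the $x_j$ lie within $T$ of $x_i$. The set of such indices grows with $T$.

Let $1=T_1<T_2<\cdots$ be a sequence, independent of $m$ and $X$, whose growth is specified below. For some $k\le\delta^{-2}+1$, at most $\delta^2m$ indices are $T_{k+1}$-crowded without being $T_k$-crowded. Write $T=T_k$ and $T^+=T_{k+1}$, and require $T^+\ge4(T+5)$. Call the $T$-crowded indices *crowded*. Call those that are not $T^+$-crowded *isolated*. An isolated value is more than $T^+-T$ from every crowded value.

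Let $\mathcal H$ be the union of $[0,1]$ and all intervals $[j,j+1]$, with $j\ge0$ an integer, that come within distance $3$ of a crowded $x_i$. Among crowded values above $T$, a set with mutual distances above $2T$ has at most $T$ points. Hence $h\le CT^2$. Every $\gamma\in\Gamma(\mathcal H)$ vanishes within $T^+-T-5$ of each isolated $x_i$. Below, $C_1$ denotes constants that may depend on $\delta$ and $T$, but not on $T^+$.

On $\mathcal G$ we have $|y_i-x_i|\le3$. For large $m$, Lemma 5 therefore gives a random $\gamma\in\Gamma_0$ with
$$V\mathrm{diag}(g)\tilde V'=\gamma(Y)+\sum_{i\text{ isolated}}g_iv_i\tilde v_i'+\Delta,\qquad\mathbb E\,1_{\mathcal G}\|\Delta\|_F^2\le C\delta^2m .$$
Continue $\ell_\delta$ linearly beyond $B+3$, let $\bar\psi$ be its derivative, and put $M_\gamma=\bar\psi(\gamma(Y)-N)$. Then $\|M_\gamma\|\le C$. By convexity, on $\mathcal G$,
$$\frac\Phi m\ge f_\gamma-\frac Bm\sum_{i\text{ isolated}}|v_i'M_\gamma\tilde v_i|-\frac{C\|\Delta\|_F}{\sqrt m}.$$

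We claim that for each fixed $\gamma\in\Gamma_0$ and each isolated $i$,
$$\mathbb E\,1_{\mathcal G}|v_i'M_\gamma\tilde v_i|\le C_1/\sqrt{T^+}. \tag{15}$$
Given this, choose $T_{k+1}$ so large in terms of $T_k$ and $\delta$ that $|\Gamma_0|C_1/\sqrt{T^+}\le\delta$. Lemma 3 then gives $\mathbb E\min_{\Gamma_0}f_\gamma\le\mathbb E\,\mathcal O+C\delta$. Since $k$ is bounded, $K$ and $|\Gamma_0|$ are bounded independently of $m$ and $X$. So (7) completes the proof.

*Step 2: localization.* Let $I=\{a\le m:|x_a-x_i|\le T^+/2\}$, so that $|I|<m/T^+$. On $\mathcal G$, the vector $w=(v_i,\tilde v_i)/\sqrt2$ satisfies $\|(\mathbf X-x_i)w\|_2\le6$. Hence the parts of $v_i$ and $\tilde v_i$ outside $I$ have norm at most $C/T^+$. It thus suffices to bound $\mathbb E\|M^I\|$, where $M^I$ is the $I$-by-$I$ block of $M_\gamma$.

For fixed unit vectors $u,\tilde u$, the function $u'M_\gamma\tilde u$ is $C_1$-Lipschitz in $N$, by (F2). A union bound over $1/4$-nets of the two spheres gives
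$$\mathbb E\|M^I-\mathbb EM^I\|\le C_1\sqrt{|I|/n}\le C_1/\sqrt{T^+}.$$
Simultaneous sign changes of rows and columns show that $\mathbb EM_\gamma$ is diagonal. It remains to bound $\mathbb E(M_\gamma)_{aa}$ for $a\in I$. Such an $x_a$ is at least $T^+/4$ from $\pm\mathrm{supp}\,\gamma$.

*Step 3: decoupling one coordinate.* Let $Y^\circ$ be $Y$ with the noise in row $a$ and column $a$ set to zero. That row and column of $\gamma(Y^\circ)$ vanish. Changing the sign of row $a$ of $N$ therefore changes the sign of $\bar\psi(\gamma(Y^\circ)-N)_{aa}$, so this entry has mean zero. By (F2), it suffices to prove
$$\mathbb E\|\gamma(\mathbf Y)-\gamma(\mathbf Y^\circ)\|_F\le C_1/T^+ .$$

Let $\Pi$ project onto the two coordinates of the dilation indexed by $a$. Then $\mathbf Y-\mathbf Y^\circ=\Pi\mathbf N+(1-\Pi)\mathbf N\Pi$ has Frobenius norm at most $C\|N\|$. Let $\mathcal U$ be the $T^+/8$-neighborhood of $\pm\mathrm{supp}\,\gamma$. In the identity (F2), we have $|\gamma[\lambda_1,\lambda_2]|\le8B/T^+$ unless both eigenvalues lie in $\mathcal U$.

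The range of $\Pi$ is spanned by eigenvectors of both $\mathbf X$ and $\mathbf Y^\circ$, with eigenvalues $\pm x_a$. These eigenvalues are at least $T^+/8$ from $\mathcal U$. Thus
$$\Pi\,1_{\mathcal U}(\mathbf Y^\circ)=0,\qquad\|1_{\mathcal U}(\mathbf Y)\Pi\|_F\le C\|N\|/T^+ .$$
The terms with both eigenvalues in $\mathcal U$ therefore contribute at most $CK\|N\|^2/T^+$ to the norm. This proves (15). ∎

### 8.2 Ky Fan norms

Gavish and Donoho [9] asked about Ky Fan norms, which are not of the form (1). Let $L^{KF}(E)$ be the mean of the $r$ largest singular values of $E$, and define its oracle as in (2).

**Corollary 1.** *If $r/m$ is bounded below, a polynomial-time estimator has Ky Fan regret $O(\log\log m/\log m)$ on $\mathcal X(R)$.*

*Proof.* Let $L_t$ be the loss with $\ell_t(s)=(|s|-t)_+$, and let $\mathcal O_t$ be its oracle loss. For $0\le t\le3$ these losses are regular with common constants. We have
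$$L^{KF}(E)=\min_{t\ge0}\{t+(m/r)L_t(E)\},$$
with the minimum attained at some $t\le L^{KF}(E)$. Since $\mathcal O^{KF}\le\|N\|$, on $\mathcal G$ we may restrict $t$ to a grid in $[0,3]$ of mesh $\delta=1/\log m$, at cost $C\delta$.

Apply Theorem 1(a) with accuracy $\delta^2$. Then $\mathcal O_t$ is within $C\delta^2$ in $L^1$ of a variable $f_\gamma$ whose standard deviation is at most $C\delta^2$. So $\mathbb E|\mathcal O_t-\mathbb E\mathcal O_t|\le C\delta^2$. Summing over the grid,
$$\mathbb E\,\mathcal O^{KF}\ge\min_t\{t+(m/r)\mathbb E\,\mathcal O_t\}-C\delta .$$

Run the estimator of Section 6 for every grid point, with a common $Y^+$ and one additional complex observation held out. As in Lemma 7, that observation gives an unbiased estimate of each $F(\bar g)$, with the variance bound (11). Select the $t$ that minimizes $t+(m/r)$ times this estimate. The selection error is $O(m^{-1/8}\log m)$, and $F$ differs from $L_t$ by $O(1/k)$. Theorem 3, applied at the minimizing grid point above, finishes the proof. ∎

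## 9 Conclusion

Univariate shrinkage of singular values needs no assumption on the signal. For every regular loss it matches an oracle that knows $X$, and a polynomial-time rule attains this performance from the data alone. What changes with the loss is the cost of learning the shrinker.

Our losses are normalized by $m$, so the results say little when the rank is $o(m)$. In the fixed-rank regime the theory of [9] is finer, and it also covers nonconvex losses. Our proofs use Gaussian noise of known level, and we have not optimized the exponents.

Several questions remain open. We do not know whether the factor $\log\log m$ can be removed, or whether the regret is logarithmic for every non-even $p$. Theorem 4 rules out uniform adaptation in operator norm, but it does not identify the best operator norm shrinker for a known spectrum of large rank.
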